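\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sS}[1]{s_{\mathrm{s}}^{#1}}
\newcommand{\sG}[1]{s_{\mathrm{g}}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title{Hidden symmetries of rough, non-periodic\\ and compressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mailybaev's quotient construction assigns to a statistical state of a fluid a normalized flow with an invariant measure, for which scale invariance may be restored as a hidden symmetry. It was established for periodic, differentiable and incompressible velocity fields. We replace these three assumptions by one condition that is necessary and sufficient. The normalized measure, weighted by a distribution of mass, lifts to an invariant measure of the normalized flow if and only if the mass obeys the continuity equation. The velocity need only be locally integrable, and the statistics need only be stationary and homogeneous modulo Galilean transformations and temporal scalings. The lift respects all hidden symmetries. The flow is local in general, and we give criteria for it to be global. The result covers weak Navier--Stokes solutions and Burgers turbulence. It also covers states with an exact hidden scaling symmetry, which the original hypotheses exclude. We construct such states with anomalous exponents and show that, for continuous fields, tightness of the rescaled statistics is enough to produce a hidden-symmetric state.
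\end{abstract}

\section{Introduction}

Intermittency prevents the restoration of the space-time scaling symmetries of the Euler equations in turbulent statistics. Mailybaev~\cite{M} proposed that a weaker, hidden symmetry is restored instead. To see it, one identifies states that differ by a Galilean transformation or a temporal scaling, follows a fluid particle, and measures time in local turnover units. The main theorem of~\cite{M} says that this procedure gives a normalized flow with an invariant measure, on which spatial scalings act. Later work tested the symmetry numerically for the Navier--Stokes system~\cite{MT} and used it to compute anomalous exponents in shell models~\cite{Msolv,MT26,M26}. To our knowledge, the hypotheses of the theorem itself have not been relaxed.

These hypotheses require the velocity to be periodic, continuously differentiable in space and incompressible. Inertial-range fields are neither periodic nor differentiable. In fact, no nontrivial measure in this class has an exact hidden scaling symmetry, as we show below. Compressible flows, and Burgers turbulence in particular, are excluded explicitly in~\cite{M}. Here we prove the theorem without the three hypotheses.

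\subsection{Spatiotemporal symmetries}

We use the abstract setting of~\cite{M}, with a standard Borel configuration space $\X$. It carries a Borel action of the group generated by a flow $\Phi^t$ and by four families of maps. For velocity fields on $\R^d$ these are
\[
\sS{r}:u\mapsto u(\cdot+r),\qquad \sG{v}:u\mapsto u-v,\qquad h^a:u\mapsto u/a,\qquad g_S:u\mapsto Su(S^{-1}\cdot),
\]
where $r,v\in\R^d$, $a>0$, and $S=bO$ with $b>0$, $O\in\mathrm{O}(d)$. In general, each family is a group and
\begin{equation}\label{comm}
\begin{gathered}
\Phi^t\sG{v}=\sS{vt}\sG{v}\Phi^t,\qquad \Phi^th^a=h^a\Phi^{t/a},\qquad h^a\sG{v}=\sG{v/a}h^a,\\
g_S\sS{r}=\sS{Sr}g_S,\qquad g_S\sG{v}=\sG{Sv}g_S .
\end{gathered}
\end{equation}
All other pairs from different families commute. We write $\HH=\{\sG{v}h^a\}$, $\G=\{g_S\}$ and $T^{r,t}=\sS{r}\Phi^t$. Everything below also holds for a subgroup of $\G$. Well-posedness is not needed: one may take for $\X$ a set of space-time solutions and for $\Phi^t$ the time shift.

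Fix Borel functions $V:\X\to\R^d$ (the velocity at the origin) and $A:\X\to(0,\infty)$ (the amplitude) with
\begin{equation}\label{VA}
V\circ\sG{v}=V-v,\quad V\circ h^a=V/a,\quad V\circ g_S=SV,\quad A\circ\sG{v}=A,\quad A\circ h^a=A/a .
\end{equation}
Each state defines the fields $u_x(r,t)=V(T^{r,t}x)$ and $A_x(r,t)=A(T^{r,t}x)$. A measure is \emph{invariant} if it is preserved by $\Phi^t$ and \emph{homogeneous} if it is preserved by all $\sS{r}$. It is \emph{periodic} if almost every state is fixed by the translations of one full-rank lattice.

\subsection{Quotient construction}

The representative set $\Y=\{V=0,\ A=1\}$ meets each $\HH$-orbit once, at the point $N(x)=h^{A(x)}\sG{V(x)}x$. For a measure $\lambda$ with $0<\int A\,d\lambda<\infty$, and for a probability measure $\nu$ on $\Y$ with $\int A\circ g\,d\nu<\infty$, put
\begin{equation}\label{norm}
\N\lambda=\frac{N_\sharp(A\lambda)}{\int A\,d\lambda},\qquad g_\star\nu=\N(g_\sharp\nu).
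\end{equation}
The equality $g_\star\nu=\nu$ is the \emph{hidden symmetry}. Theorem~7 of~\cite{M} concerns an invariant, homogeneous and periodic probability measure $\mu$ whose fields $u_x$ are continuous, $C^1$ in $r$ and divergence-free. It states that $\nu=\N\mu$ and all $g_\star\nu$ are invariant for the normalized flow. Our results are the following.
\begin{itemize}
\item For locally integrable fields, the mass-weighted normalized measure has an invariant lift exactly when the continuity equation holds. In particular, $\N\mu$ has one exactly when $\operatorname{div}u_x=0$. The lift commutes with $g_\star$ (Theorem~\ref{main}).
\item The normalized flow is global in the setting of~\cite{M} and in several non-periodic settings (Theorem~\ref{global}).
\item Periodic compressible fields that are continuous or solve the Burgers equation always carry a suitable mass. This fails without periodicity (Theorem~\ref{periodic}).
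\item Exact hidden symmetry is trivial in the class of~\cite{M}, but occurs with anomalous exponents in ours. It also follows from tightness of the rescaled statistics (Section~\ref{sec_hid}).
\end{itemize}
A lift adds the particle trajectory to the state. This is natural, since a divergence-free H\"older field may have no measure-preserving selection of trajectories~\cite{Pap}. We do not prove the conjecture of~\cite{M} that the rescaled Navier--Stokes statistics converge.

\subsection{Lagrangian stationarity and generalized flows}

For regular random fields on a probability space, stationarity along particle paths is classical. It holds for incompressible fields and, after weighting by the density, for compressible ones~\cite{Lum,GH,PS,Zir}. Invariant measures for certain compressible fields with a mean drift were found in~\cite{KK}, and certain Gaussian H\"older fields were treated in~\cite{FKP}. For deterministic rough fields the basic tool is Ambrosio's superposition principle~\cite{Amb,AC}. We follow its proof and, as in~\cite{ACF}, allow paths to reach infinity. Huesmann and M\"uller~\cite{HM} proved a superposition principle for spatially stationary random measures of finite intensity on a bounded time interval.

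What we need in addition is a superposition that is covariant under the whole group (\ref{comm}), for an infinite measure and without moment bounds. We obtain it by averaging over scales, in the spirit of amenability arguments~\cite{Zim}. The infinite measure comes from an unfolding of $\nu$. For temporal scalings alone, this is the correspondence between spectral processes and tail measures in extreme value theory~\cite{BS,DHS}.

\subsection{Structure of the paper}

Section~\ref{sec_unf} introduces the unfolding. Section~\ref{sec_main} contains the main theorem and its application to the Navier--Stokes and Burgers systems. Section~\ref{sec_hid} studies states with an exact hidden symmetry. In each section the proofs follow the statements.

\section{Unfolding of normalized measures}\label{sec_unf}

\begin{definition}
The unfolding of a measure $\lambda$ on $\X$ is
\[
\U\lambda=\int_0^\infty\!\!\int_{\R^d}(\sG{v}h^a)_\sharp\lambda\;dv\,da .
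\]
A probability measure $\mu$ with $\int A\,d\mu<\infty$ is stationary modulo $\HH$ if $\U\mu$ is invariant and homogeneous.
\end{definition}

The measure $\U\mu$ is infinite and $\sigma$-finite. An $\HH$-invariant set is null for $\mu$ if and only if it is null for $\U\mu$. Homogeneity of $\U\mu$ is a statistical form of the hidden translation symmetry of~\cite{MT}.

\begin{proposition}\label{unf}
Assume that the measures to which $\N$ is applied below have $0<\int A<\infty$.
\begin{itemize}
\item[(a)] $\U\lambda=(\int A\,d\lambda)\,\U\N\lambda$. Moreover, $\N\lambda=\N\lambda'$ if and only if $\U\lambda$ and $\U\lambda'$ are proportional.
\item[(b)] For $g=g_S$ we have $\U(g_\sharp\lambda)=|\det S|\,g_\sharp\U\lambda$. Hence $g_\star\N\lambda=\N(g_\sharp\lambda)$, and $g_\star\N\lambda=\N\lambda$ if and only if $g_\sharp\U\lambda$ is proportional to $\U\lambda$.
\item[(c)] If $\lambda$ is invariant and homogeneous, so is $\U\lambda$. Stationarity modulo $\HH$ is preserved by $\N$, $g_\sharp$, $g_\star$ and convex combinations.
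\end{itemize}
\end{proposition}

Thus a hidden symmetry is an ordinary symmetry, up to a factor, of an infinite measure. This criterion involves neither $V$ nor $A$, which recovers the independence of the representative set proved in~\cite{M}.

\begin{proof}
The map $(v,a,y)\mapsto\sG{v}h^ay$ is a Borel isomorphism of $\R^d\times\R_+\times\Y$ onto $\X$, with $V=-v$ and $A=1/a$. In these coordinates
\begin{equation}\label{coord}
\U\nu=dv\otimes da\otimes\nu\qquad\text{for every measure $\nu$ on $\Y$}.
\end{equation}
So $\U$ is injective on such measures. By (\ref{comm}),
\[
\sG{v}h^aN(x)=\sG{v+V(x)/(aA(x))}h^{aA(x)}x .
\]
A change of the variables $v,a$ gives $\U N_\sharp(A\lambda)=\U\lambda$, and (a) follows. Part (b) follows from $g_S\sG{v}h^a=\sG{Sv}h^ag_S$ and (a). For (c), note that translations commute with $\HH$, that $\Phi^t\sG{v}h^a=\sG{v}h^aT^{vt,t/a}$, and that $g_ST^{r,t}=T^{Sr,t}g_S$.
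\end{proof}

\section{Quotient construction for rough and compressible flows}\label{sec_main}

\subsection{Trajectories and the normalized flow}

Let $\C$ be the Polish space of continuous paths $\gamma:\R\to\R^d\cup\{\infty\}$, with locally uniform convergence in the spherical metric. We call $\gamma$ a \emph{trajectory} of $x$ if it is locally absolutely continuous on $\{t:\gamma(t)\ne\infty\}$ and satisfies $\dot\gamma=u_x(\gamma,t)$ almost everywhere on this set. The symmetries act on paths by
\[
\sS{r}\gamma=\gamma-r,\quad \Phi^t\gamma=\gamma(t+\cdot),\quad (\sG{v}\gamma)(t)=\gamma(t)-vt,\quad h^a\gamma=\gamma(\cdot/a),\quad g_S\gamma=S\gamma .
\]
By (\ref{comm}) and (\ref{VA}), each symmetry $s$ maps trajectories of $x$ to trajectories of $sx$. We let it act diagonally on pairs $w=(x,\gamma)$ and regard $V$ and $A$ as functions of $w$. Then (\ref{norm}) and Proposition~\ref{unf}(a,b) apply to pairs with $\gamma(0)=0$.

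A \emph{local flow} is a Borel family of maps $\Theta^tw$, defined for $t$ in an open interval $J(w)\ni0$, which obeys the group law and $J(\Theta^tw)=J(w)-t$. A measure is \emph{invariant} if, for every $t$, the map $\Theta^t$ sends its restriction to $\{t\in J\}$ onto its restriction to $\{-t\in J\}$. The flow is \emph{global} if $J=\R$ almost everywhere.

Let $\hat\X$ consist of the pairs $(x,\gamma)$ in which $\gamma$ is a trajectory of $x$, $\gamma(0)=0$, and $A_x(\gamma(t),t)$ is locally integrable on $\{\gamma\neq\infty\}$. Let $J(w)$ be the component of $0$ in $\{\gamma\ne\infty\}$. Define local flows on $\hat\X$ by
\[
\hat\Phi^tw=T^{\gamma(t),t}w,\qquad \hat\Phi_A^\tau w=\hat\Phi^tw\quad\text{for}\quad\tau=\int_0^tA(\hat\Phi^\sigma w)\,d\sigma .
\]
The flow $\hat\Phi^t$ commutes with $\sG{v}$, and $\hat\Phi^th^a=h^a\hat\Phi^{t/a}$. Therefore $\hat\Phi_A^\tau$ commutes with $\HH$ and induces the \emph{normalized flow}
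\[
\Psi^\tau=N\circ\hat\Phi_A^\tau\qquad\text{on}\qquad\hat\Y=\{(x,\gamma)\in\hat\X:\ x\in\Y\}.
\]
When trajectories are unique and global, $\gamma$ is a function of $x$ and $\Psi^\tau$ is the flow of~\cite{M}. An \emph{invariant lift} of a measure $\nu$ on $\Y$ is a $\Psi^\tau$-invariant measure on $\hat\Y$ whose first marginal is $\nu$.

\subsection{Mass distributions and the invariant measure}

\begin{definition}
A mass distribution is a Borel map $x\mapsto m_x$ into the nonzero Radon measures on $\R^d$ such that $m_{x,t}=m_{\Phi^tx}$ is vaguely continuous in $t$ and
\[
m_{\sS{r}x}=m_x(\cdot+r),\qquad m_{hx}=m_x\quad(h\in\HH),\qquad m_{g_Sx}=|\det S|\,S_\sharp m_x .
\]
It may be defined only on a Borel set of full measure that is preserved by all symmetries.
\end{definition}

Examples are the Lebesgue measure, the density of a compressible fluid, and mass concentrated on shocks. Fix a positive probability density $\theta$ on $\R^d$ and define the weighted measure $\lambda^m$ by
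\begin{equation}\label{palm}
\int f\,d\lambda^m=\iint\theta(r)f(\sS{r}x)\,m_x(dr)\,d\lambda(x).
\end{equation}
For homogeneous $\lambda$ this is the Palm measure, which does not depend on $\theta$. Since $\HH$ commutes with translations and preserves $m$, we have $\U(\lambda^m)=(\U\lambda)^m$.

We call $(\mu,m)$ \emph{admissible} if $\mu$ is stationary modulo $\HH$, if $\int A\,d\mu^m<\infty$, and if $u_x$ and $A_x$ are locally integrable with respect to $m_{x,t}(dr)\,dt$ for $\mu$-almost every $x$. For invariant homogeneous $\mu$, local integrability of $A_x$ is automatic by (\ref{campbell}) below. The measure $\N\mu^m$ does not depend on $\theta$, and it equals $\N\mu$ when $m$ is the Lebesgue measure.

\begin{theorem}\label{main}
Let $(\mu,m)$ be admissible. The measure $\nu=\N\mu^m$ has an invariant lift if and only if, for $\mu$-almost every $x$,
\begin{equation}\label{CE}
\partial_tm_{x,t}+\operatorname{div}(u_x\,m_{x,t})=0
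\end{equation}
in the sense of distributions. In that case the lift $\hat\nu$ can be chosen so that, for every $g\in\G$ with $(g_\sharp\mu,m)$ admissible, $g_\star\hat\nu$ is an invariant lift of $g_\star\nu$ and
\[
g_\star\nu=\nu\quad\Longleftrightarrow\quad g_\star\hat\nu=\hat\nu .
\]
\end{theorem}

For the Lebesgue measure, (\ref{CE}) reads $\operatorname{div}u_x=0$. So incompressibility is exactly the condition for invariance of the unweighted measure $\N\mu$.

\subsection{Global flows and existence of the mass}

\begin{theorem}\label{global}
Assume (\ref{CE}), and let $\hat\nu$ be the lift constructed in Theorem~\ref{main}.
\begin{itemize}
\item[(a)] Almost every trajectory is finite at all times in each of these cases:
(i) $\mu$ is periodic;
(ii) $\mu$ is invariant and homogeneous, and $\int|V|\,d\mu^m<\infty$;
(iii) almost surely $|u_x(r,t)|\le c_x(t)(1+|r|)$ with $c_x\in L^1_{\rm loc}$.
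\item[(b)] If almost every trajectory is finite at all times, then $\Psi^\tau$ is global in each of these cases:
(i) $\mu$ is invariant and homogeneous, and $\mu^m$ is finite;
(ii) along almost every orbit of $\hat\Phi^t$, $\log A$ is locally absolutely continuous with $|\frac{d}{dt}\log A|\le W$, where $W\ge0$ transforms under $\HH$ like $A$ and $\int W\,d\nu<\infty$.
\end{itemize}
\end{theorem}

Theorem~\ref{main} with cases (a)(i) and (b)(i) contains Theorem~7 of~\cite{M}.

Some condition is needed for the flow to be global. Let $\mu_0$ be the law of the space-time field $\alpha(t)U(r+r_0)$. Here $U$ is analytic, periodic, nonconstant and divergence-free, $r_0$ is uniform in a period cell, and $\alpha>0$ is continuous and integrable. Let $A$ be the root mean square of $u(\cdot,0)-u(0,0)$ in the unit ball. Then $\N(\int\Phi^t_\sharp\mu_0\,dt)$ is stationary modulo $\HH$ by Proposition~\ref{unf}, but $\tau$ is bounded on every orbit.

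Next we ask whether a mass satisfying (\ref{CE}) exists. Fix a smooth radial probability density $\psi$ that is positive in the open unit ball and zero outside it. Put $\psi_\eps=\eps^{-d}\psi(\cdot/\eps)$. All convolutions are in space.

\begin{theorem}\label{periodic}
Let $\mu$ be an invariant, homogeneous and periodic probability measure. Suppose that every $u_x$ is locally bounded, and that every locally uniform limit as $\eps\to0$ of trajectories of $u_x*\psi_\eps$ is a trajectory of $u_x$. (This holds for continuous fields.) Then there is a mass distribution $m$ satisfying (\ref{CE}) for which $\mu^m$ is a probability measure. If also $\int\sup_rA(\sS{r}x)\,d\mu<\infty$, then $\Psi^\tau$ is a global flow with an invariant lift of $\N\mu^m$.
\end{theorem}

Periodicity cannot be dropped here. Take $d=1$ and a steady, smooth, homogeneous and ergodic field with $0<u\le1$ and $\int V^{-1}d\mu=\infty$. Any mass distribution is then steady, and (\ref{CE}) gives $m_x=c\,dr/u_x$ with a constant $c>0$. Hence $\mu^m$ is infinite.

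\subsection{Application to the Navier--Stokes and Burgers systems}

Let $\X$ consist of periodic weak solutions of the incompressible Navier--Stokes or Euler equations, defined for all times and weakly continuous in $L^2$. We include the force and the viscosity in the state, so that the symmetries act on $\X$. Let $V$ be the limit of the averages of $u(\cdot,0)$ over small balls around the origin, or the spatial mean when this limit does not exist. An invariant probability measure with a fixed period becomes homogeneous after averaging over translations. For any amplitude with finite mean, Theorems~\ref{main} and~\ref{global} give a global normalized flow with an invariant measure.

For Leray solutions, $u\in L^1_{\rm loc}(\R;W^{1,1})$. For such divergence-free fields on the torus, a measure on trajectories with Lebesgue marginals is carried by the DiPerna--Lions flow~\cite{DL,AC}. The lift is then carried by a graph, and $\Psi^\tau$ is a flow on $\Y$ modulo null sets. So the conclusion of~\cite{M} holds without assuming regularity or uniqueness of solutions.

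For bounded periodic entropy solutions of the Burgers equation with a smooth force, take $V=\frac12(u(0^-,0)+u(0^+,0))$. Limits of mollified trajectories are Filippov solutions, that is, generalized characteristics. By~\cite{Daf}, these move at almost every time with speed $u$ at points of continuity and with the Rankine--Hugoniot speed at shocks. Hence they are trajectories, and Theorem~\ref{periodic} applies. The quotient construction therefore extends to Burgers turbulence once the measure is weighted by mass.

\subsection{Covariant generalized flows}

Put $\C_R=\{\gamma:|\gamma(t)|<R\text{ for some }|t|<R\}$. We consider measures on $\bigcup_R\C_R$ that are finite on each $\C_R$. They converge when their integrals against all \emph{test functions} converge, a test function being bounded, continuous and zero outside some $\C_R$. We call a family \emph{precompact} if its restrictions to each $\C_R$ are bounded and tight. By Prokhorov's theorem, every sequence in such a family has a convergent subsequence. The convex hull of a precompact family is precompact, and the symmetries act continuously on these measures.

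A family $\eta_x$ is \emph{covariant} if $\eta_{sx}=j_s\,s_\sharp\eta_x$ for every generator $s$, where $j_s=|\det S|$ for $s=g_S$ and $j_s=1$ otherwise. A set is \emph{symmetric} if all generators preserve it.

\begin{proposition}\label{gen}
Let $M$ be a $\sigma$-finite measure on $\X$. Suppose that for $M$-almost every $x$ the field $u_x$ is locally integrable with respect to $m_{x,t}dt$ and (\ref{CE}) holds. Then there is a covariant Borel family $\eta_x$, defined on a symmetric Borel set of full measure, such that $\eta_x$ is carried by trajectories of $x$ and
\begin{equation}\label{marg}
\eta_x\{\gamma(t)\in E\}=m_{x,t}(E)\qquad\text{for all $t$ and all Borel }E\subset\R^d .
\end{equation}
\end{proposition}

We first prove a selection lemma.

\begin{lemma}\label{select}
Let $\eta_x^{(n)}$ be Borel families on a symmetric Borel set $\X_1$ of full $M$-measure. Suppose that for each $x\in\X_1$ the sequence $\eta_x^{(n)}$ is precompact, and that $\eta^{(n)}_{sx}-j_s\,s_\sharp\eta_x^{(n)}\to0$ on test functions for each generator $s$. Then there are convex combinations $\bar\eta^{(n)}$ of $\{\eta^{(k)}:k\ge n\}$, with coefficients independent of $x$, that converge on a symmetric Borel set of full measure. The limit is covariant.
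\end{lemma}

\begin{proof}
Choose countably many test functions $F_k$ that separate measures, and a probability measure $\lambda$ equivalent to $M$. Put $b_k(x)=1+\sup_n|\eta_x^{(n)}(F_k)|$. The functions $x\mapsto(2^{-k}\eta^{(n)}_x(F_k)/b_k(x))_k$ are bounded in the Hilbert space $L^2(\lambda;\ell^2)$. By weak compactness and Mazur's lemma, suitable convex combinations of their tails converge in norm. A subsequence of these converges almost everywhere.

Let $\X_0\subset\X_1$ be the Borel set on which $\bar\eta_x^{(n)}(F_k)$ converges for all $k$. By precompactness, it is exactly the set on which $\bar\eta^{(n)}_x$ converges. If $x\in\X_0$, the hypothesis gives $\bar\eta^{(n)}_{sx}\to j_s\,s_\sharp\lim\bar\eta^{(n)}_x$. Hence $\X_0$ is symmetric and the limit is covariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gen}]
\emph{Step 1: the mollifier.} Let $B_L$ be the ball of radius $L$ and put
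\[
G_x(L)=\int_{-L}^L\int_{B_L}(1+|u_x|)\,dm_{x,t}\,dt .
\]
Apply the Borel--Cantelli lemma to a probability measure equivalent to $M$. It gives a nondecreasing function $\Gamma\ge1$ such that, for almost every $x$, there is $C=C(x)$ with
\begin{equation}\label{growth}
G_x(L)\le C\,\Gamma(CL)\qquad\text{for all }L\ge1 .
\end{equation}
Let $\X_1$ be the set on which (\ref{CE}) and (\ref{growth}) hold. It is symmetric, because $G_{sx}(L)\le C_sG_x(C_sL)$ for $L\geq1$ and (\ref{CE}) is covariant. Testing (\ref{CE}) with a cutoff function gives $\sup_{|t|\le L}m_{x,t}(B_L)\le C'G_x(L+1)$ on $\X_1$.

Choose $c_k$ proportional to $2^{-k}/\Gamma(k^2)$ with $\sum_{k\ge1}c_k=1$, and put
\[
\phi_\eps=\sum_kc_k\psi_{k\eps},\qquad \omega_R=\sum_kc_k1_{B_{R+k}} .
\]
Then $\phi_\eps>0$ everywhere, and $1_{B_R}*\phi_\eps\le\omega_R$ for $\eps\le1$. By (\ref{growth}), $\sum_kc_kG_x(R+k\eps)<\infty$ for all $R$, $\eps$ and $x\in\X_1$. In particular, $\omega_R(1+|u_x|)$ is integrable with respect to $m_{x,t}dt$ on $|t|\le R$.

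\emph{Step 2: regular flows.} Fix $x\in\X_1$ and drop it from the notation. Put
\[
\rho^\eps=m_t*\phi_\eps,\qquad u^\eps=\big((u\,m_t)*\phi_\eps\big)/\rho^\eps .
\]
By Step 1, $\rho^\eps$ is positive, and it is continuous together with its spatial derivatives. Also $u^\eps\in L^1_{\rm loc}(\R;C^1_{\rm loc})$ and $\partial_t\rho^\eps+\operatorname{div}(u^\eps\rho^\eps)=0$. Maximal solutions of $\dot\gamma=u^\eps(\gamma,t)$ are unique and tend to infinity at any finite end of their lifetime. Extend them by the value $\infty$.

By Liouville's formula, the solutions that are finite at two given times transport $\rho^\eps dr$ from one time to the other. Hence there is exactly one measure $\eta^\eps$ on maximal solutions whose marginal on $\R^d$ at each time is $\rho^\eps dr$. To construct it, enumerate the rationals $q_1,q_2,\dots$. Give the solutions that are finite at $q_k$ but not at $q_1,\dots,q_{k-1}$ the measure $\rho^\eps(r,q_k)\,dr$, where $r=\gamma(q_k)$. This formula is Borel in $(x,\eps)$. By uniqueness,
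\begin{equation}\label{epscov}
\eta_{sx}^{b\eps}=j_s\,s_\sharp\eta_x^\eps ,
\end{equation}
where $b$ is the scale factor of $S$ if $s=g_S$, and $b=1$ for the other generators.

\emph{Step 3: precompactness for $\eps\le1$.} By the de la Vall\'ee-Poussin theorem, there is an increasing, convex, superlinear $\beta_R\geq0$ for which the right-hand side below is finite. Jensen's inequality gives
\begin{equation}\label{action}
\iint_{-R}^R\beta_R(|\dot\gamma|)1_{\{|\gamma|<R\}}\,dt\,d\eta^\eps
\le\int_{-R}^R\!\int\beta_R(|u|)\,\omega_R\,dm_t\,dt .
\end{equation}
The same bound holds with the identity in place of $\beta_R$. A path in $\C_R$ either has $|\gamma(0)|<R+1$ or covers a length at least $1$ inside $B_{R+1}$ during $(-R,R)$. Hence $\eta^\eps(\C_R)$ is bounded uniformly in $\eps$.

For $-R\le t<t'\le R$, the spherical distance between $\gamma(t)$ and $\gamma(t')$ is at most
\[
C\int_t^{t'}|\dot\gamma|1_{\{|\gamma|<R\}}\,d\sigma+C/R .
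\]
So a set of paths on which the inner integrals in (\ref{action}) are bounded, for each integer $R$, is equicontinuous. Markov's inequality and the Arzel\`a--Ascoli theorem give tightness.

\emph{Step 4: selection.} Put
\[
\eta_x^{(n)}=\frac1n\int_{e^{-2n}}^{e^{-n}}\eta_x^\eps\,\frac{d\eps}{\eps}.
\]
Replacing $\eps$ by $b\eps$ changes the averaging weight by at most $2|\log b|/n$ in total variation. By (\ref{epscov}) and Step 3, Lemma~\ref{select} applies. Let $\eta_x$ be the resulting limit. It is a limit of mixtures of the $\eta_x^\eps$ with $\eps\to0$.

\emph{Step 5: properties of the limit.} The test functions $\chi(\gamma(t))$ with $\chi\in C_c(\R^d)$ give (\ref{marg}). Now let $\chi\in C^1_c(B_R)$ and $-R<t_1<t_2<R$. For a vector field $f$ put
\[
\Delta_f(\gamma)=\Big|\chi(\gamma(t_2))-\chi(\gamma(t_1))-\int_{t_1}^{t_2}\nabla\chi(\gamma)\cdot f(\gamma,t)\,dt\Big| .
\]
If $f$ is continuous with compact support, $\Delta_f$ is a test function. We have
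\[
\rho^\eps|u^\eps-f|(r)\le\int\phi_\eps(r-r')\big(|u(r')-f(r')|+|f(r')-f(r)|\big)\,m_t(dr') .
\]
Integrate over $B_R\times(t_1,t_2)$. The second term tends to zero by dominated convergence, with majorant $2\|f\|_\infty\omega_R$. Therefore
\[
\int\Delta_f\,d\eta\le\limsup_{\eps\to0}\int\Delta_f\,d\eta^\eps\le\|\nabla\chi\|_\infty\int_{t_1}^{t_2}\!\int|u-f|\,\omega_R\,dm_t\,dt .
\]
By (\ref{marg}), $\int|\Delta_u-\Delta_f|\,d\eta$ has the same bound. This bound can be made arbitrarily small by the choice of $f$, so $\Delta_u=0$ almost everywhere. Take rational $t_1,t_2$ and functions $\chi$ that coincide with a coordinate on balls of integer radius. It follows that almost every path is a trajectory.
\end{proof}

\subsection{Proofs of Theorems~\ref{main}--\ref{periodic}}

We use two consequences of Fubini's theorem. First, a \emph{skew product} $(k,w)\mapsto(k\,c(w),\Theta w)$ over a group with right Haar measure $dk$ sends $dk\otimes\lambda$ to $dk\otimes\Theta_\sharp\lambda$. Second, a $\sigma$-finite measure on a product $\R^d\times\mathcal W$ that is invariant under translations of the first factor equals $dr\otimes\lambda$, where $\lambda$ is obtained by integrating against $\theta(r)$. The next lemma is a local form of Mecke's identity~\cite{Mec}.

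\begin{lemma}\label{mecke}
A $\sigma$-finite measure $\lambda$ is invariant for a local flow $\Theta^t$ if and only if
\begin{equation}\label{mk}
\iint_{J(w)}F(w,t)\,dt\,d\lambda=\iint_{J(w)}F(\Theta^tw,-t)\,dt\,d\lambda
\end{equation}
for all Borel $F\ge0$. If $A>0$ is locally integrable along orbits, then $\lambda$ is invariant for $\Theta^t$ if and only if $A\lambda$ is invariant for the time-changed flow $\Theta_A^\tau$.
\end{lemma}

\begin{proof}
Invariance gives (\ref{mk}) by Fubini's theorem. Conversely, take $F=1_E(w)\varphi(t)$, with $E$ in a countable generating ring of sets of finite measure. This gives invariance for almost every $t$. The set of such times is closed under sums of terms of equal sign, so it is all of $\R$.

For the second claim, let $\tau(w,t)$ be the new time. Every $F$ can be written as $A(w)A(\Theta^tw)H(w,\tau(w,t))$. Since $\tau(\Theta^tw,-t)=-\tau(w,t)$, the substitution $d\tau=A(\Theta^tw)\,dt$ turns (\ref{mk}) into the same identity for $H$, $A\lambda$ and $\Theta_A^\tau$.
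\end{proof}

\begin{lemma}\label{reduce}
A finite measure $\hat\nu$ on $\hat\Y$ is invariant for $\Psi^\tau$ if and only if $\U\hat\nu$ is invariant for $\hat\Phi^t$.
\end{lemma}

\begin{proof}
By (\ref{coord}), $A\,\U\hat\nu=(dv\,da/a)\otimes\hat\nu$. For $w\in\hat\Y$ write $\hat\Phi_A^\tau w=\sG{v'}h^{a'}\Psi^\tau w$, where $v',a'$ depend on $w$ and $\tau$. Since $\hat\Phi^\tau_A$ commutes with $\HH$, it acts as
\[
(v,a,w)\mapsto(v+v'/a,\ aa',\ \Psi^\tau w).
\]
This is a skew product that preserves $dv\,da/a$ on each fibre. Hence $\hat\nu$ is invariant for $\Psi^\tau$ exactly when $A\,\U\hat\nu$ is invariant for $\hat\Phi_A^\tau$. Now apply Lemma~\ref{mecke}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $M=\U\mu$. By Proposition~\ref{unf}, $M^m$ is proportional to $\U\nu$. The measure $M(dx)\,m_x(dr)$ is invariant under $(x,r)\mapsto(\sS{r'}x,r-r')$. Hence
\begin{equation}\label{palm2}
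M(dx)\,m_x(dr)\ \text{ is the image of }\ dr\otimes M^m\ \text{ under }\ (r,x)\mapsto(\sS{-r}x,r).
\end{equation}
Write $\xi=(r,t)$. Since $M$ is also invariant under $\Phi^t$, we obtain
\begin{equation}\label{campbell}
\iiint F(x,\xi)\,m_{x,t}(dr)\,dt\,dM=\iint F(T^{-\xi}x,\xi)\,d\xi\,dM^m .
\end{equation}
The same identity holds for any invariant homogeneous $\sigma$-finite measure in place of $M$.

\emph{Sufficiency.} Take $\eta_x$ from Proposition~\ref{gen}. For a measure $\lambda$ carried by its domain, define a measure $\hat\lambda$ on pairs by
\[
\int F\,d\hat\lambda=\iint_{\gamma(0)\ne\infty}\theta(\gamma(0))\,F\big(\sS{\gamma(0)}(x,\gamma)\big)\,\eta_x(d\gamma)\,d\lambda(x).
\]
By (\ref{marg}), its first marginal is $\lambda^m$. The group $\HH$ fixes $\gamma(0)$ and commutes with translations, so covariance gives $\hat M=\U\hat\mu$. By (\ref{marg}) and admissibility, $A_x$ is locally integrable along almost every trajectory. Thus $\hat M$ and $\hat\mu$ are carried by $\hat\X$.

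By covariance, the measure $\Lambda=M(dx)\,\eta_x(d\gamma)$ is invariant under all $T^{r,t}$. Use the coordinates $(r,w)\mapsto\sS{-r}w$ on $\{\gamma(0)\ne\infty\}$, where the path in $w$ starts at the origin. In them, $\Lambda=dr\otimes\hat M$. The map $\Phi^t$ sends the pairs that are finite between times $0$ and $t$ onto those that are finite between $-t$ and $0$. On this set it is the skew product
\[
(r,w)\mapsto(r+\gamma(t),\ \hat\Phi^tw).
\]
Hence $\hat M$ is invariant for $\hat\Phi^t$. By Lemma~\ref{reduce}, $\hat\nu=\N\hat\mu$ is an invariant lift of $\nu$.

\emph{Symmetries.} Let $g=g_S$ and $M'=g_\sharp M$. The family $\eta_x$ is defined $M'$-almost everywhere, because its domain is symmetric. Covariance gives $M'(dx)\,\eta_x(d\gamma)=|\det S|\,g_\sharp\Lambda$. In the above coordinates $g$ acts as $(r,w)\mapsto(Sr,gw)$. The Jacobians cancel, so $\widehat{M'}=g_\sharp\hat M$ and $(M')^m=g_\sharp M^m$. By Proposition~\ref{unf}(b), the construction applied to $g_\sharp\mu$ therefore produces $g_\star\nu$ and its invariant lift $g_\star\hat\nu$.

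Suppose that $g_\star\nu=\nu$. Then $(M')^m$ is proportional to $M^m$. By (\ref{palm2}) and $m_x\ne0$, $M'$ is proportional to $M$. So $g_\sharp\hat M$ is proportional to $\hat M$, that is, $g_\star\hat\nu=\hat\nu$. The converse follows by taking marginals.

\emph{Necessity.} Suppose that $\nu$ has an invariant lift. By Lemma~\ref{reduce}, there is a $\hat\Phi^t$-invariant measure $\Pi$ on $\hat\X$ with marginal $M^m$. Fix $\varphi\in C_c^1(\R^{d+1})$. Let $E$ be a Borel set for which $1_E(x)(\partial_t\varphi+u_x\cdot\nabla\varphi)$ is integrable on the left-hand side of (\ref{campbell}). Countably many such sets cover almost all of $\X$. Since $u_{T^{-\xi}x}(\xi)=V(x)$, identity (\ref{campbell}) gives
\begin{equation}\label{nec}
\int_E\iint(\partial_t\varphi+u_x\cdot\nabla\varphi)\,dm_{x,t}\,dt\,dM=\iint H\,d\xi\,d\Pi ,
\end{equation}
where $H(w,\xi)=1_E(T^{-\xi}x)\,(\partial_t\varphi+V(x)\cdot\nabla\varphi)(\xi)$ and $w=(x,\gamma)$.

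Consider the local flow $\Theta^\sigma(w,\xi)=(\hat\Phi^\sigma w,\ \xi+(\gamma(\sigma),\sigma))$. It is a skew product, so it preserves $\Pi\otimes d\xi$. It also leaves $T^{-\xi}x$ unchanged. Along an orbit, $H$ is therefore a constant multiple of $\frac{d}{d\sigma}\varphi(\xi+(\gamma(\sigma),\sigma))$. The curve leaves every compact subset of $\R^{d+1}$ at both ends of $J(w)$, so $H$ has zero integral along each orbit. The function
\[
k(w,r,t)=e^{-t^2}\Big/\int_{J(w)}e^{-(t+\sigma)^2}d\sigma
\]
has unit integral along each orbit. Apply (\ref{mk}) to the integrable function $H\cdot(k\circ\Theta^\sigma)$. It shows that the right-hand side of (\ref{nec}) vanishes. Varying $E$, and taking a countable dense set of $\varphi$, we obtain (\ref{CE}) for $M$-almost every $x$. The property is $\HH$-invariant, so it holds $\mu$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
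The conclusions are $\HH$-invariant, so we may prove them for $\hat\mu$. If $\mu$ is invariant and homogeneous, the argument given for $\hat M$ shows that $\hat\mu$ is invariant for $\hat\Phi^t$.

(a) It suffices to show that almost every path has finite length on bounded parts of $J(w)$. In case (i), $\eta_x$ is invariant under the period lattice, by covariance. Let $\mathcal T$ be a period cell. Summing over lattice translates and using (\ref{marg}), we get
\[
\int_{\gamma(0)\in\mathcal T,\ \gamma(t)\ne\infty}|u_x(\gamma(t),t)|\,d\eta_x
\le\int_{\mathcal T}|u_x(r,t)|\,m_{x,t}(dr).
\]
The right-hand side is locally integrable in $t$. In case (ii), invariance of $\hat\mu$ bounds the $\hat\mu$-integral of the length over $J\cap[-L,L]$ by $2L\int|V|\,d\mu^m$. Case (iii) follows from Gronwall's inequality.

(b) In case (i), $\hat\Phi^t$ is a global flow preserving the finite measure $\hat\mu$. Birkhoff's theorem applied to $\min(A,1)>0$ gives $\tau\to\pm\infty$ as $t\to\pm\infty$. In case (ii), we have $|\frac{d}{d\tau}\log A|\le W\circ\Psi^\tau$ along $\hat\Phi_A^\tau$. By invariance of $\hat\nu$, the right-hand side is almost surely integrable over the part of the orbit with $|\tau|\le L$. On this part $A$ is bounded below, so $t=\int d\tau/A$ is bounded. Since $t$ runs over all of $\R$, so does $\tau$.
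\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Let $\X_1$ be the set of states whose field $u_x$ is periodic with respect to some full-rank lattice. It is symmetric, and it is Borel as the preimage of an $F_\sigma$ subset of $L^1_{\rm loc}$. For $x\in\X_1$ the field $u_x*\psi_\eps$ has a global flow. Let $\eta_x^{\eps,\sigma}$ be the measure on its trajectories whose marginal at time $-\sigma$ is the Lebesgue measure.

These measures are periodic and have unit mean density at every time. Their paths have Lipschitz bounds on compact time intervals that do not depend on $\eps$ or $\sigma$. So the family is precompact. It is covariant up to the replacements $\eps\mapsto b\eps$, $\sigma\mapsto\sigma+t$ and $\sigma\mapsto a\sigma$.

Let $\eta_x^{(n)}$ be its average with $\log\eps$ uniform in $[-2n,-n]$ and $\log\sigma$ uniform in $[n,2n]$. Each replacement changes this weight by $o(1)$ in total variation. Lemma~\ref{select} gives a covariant limit $\eta_x$, which is periodic and has unit mean density. Each path in its support is a limit of mollified trajectories with $\eps\to0$, and hence is a trajectory of $x$.

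Let $m_x$ be the marginal of $\eta_x$ at time zero. By covariance, $m_{x,t}$ is its marginal at time $t$, and $m$ is a mass distribution. The chain rule gives (\ref{CE}). Taking for $\theta$ the uniform density on a period cell shows that $\mu^m$ is a probability measure. Finally, $\int A\,d\mu^m\le\int\sup_rA(\sS{r}x)\,d\mu$. So Theorems~\ref{main} and~\ref{global} apply.
\end{proof}

\section{States with a hidden scaling symmetry}\label{sec_hid}

In this section $m$ is the Lebesgue measure and $g=g_{2I}$ is the scaling by a factor of two. We write $Q(x)=\sG{V(x)}x$.

\subsection{Why stationarity modulo $\HH$ is needed}

\begin{proposition}\label{rigid}
Let $\mu$ be a probability measure such that $\nu=\N\mu$ satisfies $g_\star\nu=\nu$.
\begin{itemize}
\item[(a)] If $\mu$ is periodic, or is homogeneous with $\int|V|\,d\mu<\infty$, then almost every field $u_x(\cdot,0)$ is almost everywhere constant.
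\item[(b)] If $Q_\sharp\mu$ is invariant and ergodic under the translations $Q\circ\sS{r}$, then $(gh^a)_\sharp Q_\sharp\mu=Q_\sharp\mu$ for some $a>0$.
\end{itemize}
\end{proposition}

By (a), the class treated in~\cite{M} contains no nontrivial state with an exact hidden symmetry. By (b), for an ergodic field with stationary increments such a symmetry is ordinary self-similarity, with exponents linear in the order. Stationarity modulo $\HH$ escapes both obstructions, as we now show.

\subsection{An intermittent example}

We adapt the multiplicative cascade~\cite{KP}; a shell-model analogue appears in~\cite{Msolv}. Let $W$ be a nonconstant random variable with values in $[w_-,w_+]\subset(1/2,1)$. Take the translation-invariant random dyadic grid on $\R$, with intervals of all lengths $2^n$, $n\in\mathbb Z$. Almost surely any two intervals have a common ancestor.

A profile $z$ consists of such a grid and of amplitudes $a_I>0$ with $W_I=a_I/a_{I'}\in[w_-,w_+]$, where $I'$ is the parent of $I$. Let $\Lambda_I$ be the tent function of unit height on $I$, and put
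\[
f_z(\rho)=\sum_Ia_I\big(\Lambda_I(\rho)-\Lambda_I(0)\big).
\]
The series converges locally uniformly, since $w_+<1$ and $2w_->1$. For $d\ge2$, a state $(z,v)$ with $v\in\R^d$ defines the shear flow
\[
u(r,t)=v+f_z(r_2-v_2t)\,e_1 .
\]
It is a weak solution of the Euler equations. The symmetries, with $\G=\{g^n\}$, act on this field and carry the grid along. Let $V=v$. Let $A=a_K$, where $K$ is the unit interval of the grid containing the origin. Thus $A$ is a second-order velocity difference across $K$.

Given the grid and an interval $K$, define an infinite measure $\varpi_K$ on amplitudes as follows. Let $a_K$ have the measure $a^{-2}da$. Independently, let the $W_I$ be independent, with the law of $W$ if $I\not\supseteq K$ and with this law weighted by $W/\mathbb EW$ if $I\supseteq K$. The substitution $a_K=a_{K'}W_K$ gives
\[
\varpi_{K'}=(\mathbb EW)\,\varpi_K .
\]
So $\varpi_K$ depends only on the length of $K$. Its average $\varpi$ over the grid, for $|K|=1$, is therefore translation invariant. Since $g$ doubles lengths and amplitudes, $g_\sharp\varpi=2(\mathbb EW)\varpi$.

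Let $\nu$ be the law obtained by fixing $v=0$ and $a_K=1$ for the unit interval containing the origin. By (\ref{coord}), $\U\nu=\varpi\otimes dv$. This measure is preserved by $\sS{r}$ and $\Phi^t$, each of which translates the profile by an amount independent of $v_1$ and shifts $v_1$. Hence $\nu$ is stationary modulo $\HH$ and incompressible, and $g_\star\nu=\nu$ by Proposition~\ref{unf}. The normalized structure functions of~\cite{M}, taken for the observable $A^p$, are
\[
2^{-np}\int(A\circ g^n)^p\,d\nu=(\mathbb EW^p)^n,\qquad n\ge0 .
\]
The exponents $\zeta_p=-\log_2\mathbb EW^p$ are strictly concave, and one can arrange $\zeta_3=1$. These flows are steady in the particle frame, so they do not model an energy cascade.

\subsection{The inertial-range limit}

Suppose now that $\X$ is a Polish space, the group action is jointly continuous, and $V$ and $A$ are continuous. An example is the space of continuous space-time fields that are nonconstant on every ball at every time. There one can take $V=u(0,0)$, and for $A$ the root mean square of $u(\cdot,0)-V$ in the unit ball.

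Let $\mu^\Rey$ be invariant, homogeneous probability measures on divergence-free fields, for a sequence $\Rey\to\infty$. Assume that $\int A\circ g^n\,d\mu^\Rey<\infty$ for all $n\ge0$, and put $\nu^\Rey=\N\mu^\Rey$. The conjecture of~\cite{M} is that the limit
\begin{equation}\label{lim}
\nu^\infty=\lim_{n\to\infty}\lim_{\Rey\to\infty}g_\star^n\nu^\Rey
\end{equation}
exists. Let $\mathcal L_n$ be the set of weak limit points of $g_\star^n\nu^\Rey$ as $\Rey\to\infty$. Let $\mathcal K$ be the closed convex hull of $\mathcal L=\bigcap_k\overline{\bigcup_{n\ge k}\mathcal L_n}$.

\begin{theorem}\label{fixed}
Suppose that the sequence $g_\star^n\nu^\Rey$ is tight for each $n$, and that $\bigcup_n\mathcal L_n$ is tight. Then every measure in $\mathcal K$ is stationary modulo $\HH$ and has an invariant lift. At least one $\nu\in\mathcal K$ satisfies $g_\star\nu=\nu$, and it has an invariant lift with $g_\star\hat\nu=\hat\nu$.
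\end{theorem}

If the limit (\ref{lim}) exists in this topology, the hypotheses hold and $\mathcal K=\{\nu^\infty\}$. So Theorem~\ref{main} applies to the conjectured inertial-range state itself. No uniform integrability of $A\circ g$ has to be assumed.

\subsection{Proofs of Proposition~\ref{rigid} and Theorem~\ref{fixed}}

\begin{proof}[Proof of Proposition~\ref{rigid}]
By Proposition~\ref{unf}, $\U(g_\sharp\mu)=c\,\U\mu$ for some $c>0$.

(a) The measures $g^n_\sharp\U\mu$, $n\in\mathbb Z$, have the same null sets. If $\mu$ is periodic, almost every state is therefore periodic under the lattice scaled by $2^{-n}$, for every $n$. A measurable function with a dense set of periods is almost everywhere constant.

For the second case, let $F\ge0$ transform under $\HH$ like $A$. Then $\int F\,d\mu=\U\mu\{V\in[0,1]^d,\ F>1\}$, and so $\int F\circ g\,d\mu=c\int F\,d\mu$. Taking $F=|V\circ\sS{r}-V|$ and $S_1(r)=\int F\,d\mu$, we get $S_1(r/2)=(c/2)S_1(r)$. The function $S_1$ is bounded. It tends to zero as $r\to0$, because translations are strongly continuous on $L^1(\mu)$. If $S_1(r)\ne0$ for some $r$, the second property forces $c<2$. Then $S_1(2^nr)$ is unbounded, a contradiction.

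(b) Put $\lambda=Q_\sharp\mu$, so that $\U\lambda=\U\mu$. Let $\bar A(x)$ be the upper limit of the averages of $A(\sS{r}x)$ over large balls. It transforms under $\HH$ like $A$. By the ergodic theorem, $\bar A$ equals a constant $\alpha$ almost everywhere for $\lambda$ and a constant $\alpha'$ for $g_\sharp\lambda$, with $0<\alpha,\alpha'<\infty$. The probability measures $h^\alpha_\sharp\lambda$ and $(h^{\alpha'}g)_\sharp\lambda$ are carried by $\{V=0,\ \bar A=1\}$ and have proportional unfoldings. By (\ref{coord}) with $\bar A$ in place of $A$, they coincide. Take $a=\alpha'/\alpha$.
\end{proof}

\begin{lemma}\label{closed}
Let $\nu_k\to\nu$ and $\nu_k'\to\nu'$ weakly, all being probability measures on $\Y$. Let $s$ be a homeomorphism of $\X$ with $s_\sharp\U\nu_k=c_k\,\U\nu'_k$. Then $c_k\to c\in(0,\infty)$ and $s_\sharp\U\nu=c\,\U\nu'$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $c_k\to c\in[0,\infty]$. Let $F\ge0$ be bounded and continuous, with $V$ and $\log A$ bounded on its support. By (\ref{coord}), $\int F\,d\U\nu_k'\to\int F\,d\U\nu'$. By (\ref{coord}) and Fatou's lemma,
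\[
\int F\circ s\,d\U\nu\le\liminf\int F\circ s\,d\U\nu_k .
\]
Hence $s_\sharp\U\nu\le c\,\U\nu'$ if $c<\infty$, which excludes $c=0$. The same argument for $s^{-1}$ excludes $c=\infty$ and gives the opposite inequality. The resulting identity determines $c$, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
The measures $g_\star^n\nu^\Rey$ are stationary modulo $\HH$ by Proposition~\ref{unf}. This property passes to weak limits by Lemma~\ref{closed} with $s=T^{r,t}$, and hence to $\mathcal K$. The condition $\operatorname{div}u_x=0$ defines a closed symmetric set, and $u_x$ and $A_x$ are continuous. So Theorem~\ref{main} applies to every measure in $\mathcal K$.

Lemma~\ref{closed} with $s=g$, together with Proposition~\ref{unf}, gives the following continuity property. If $\nu_k\to\nu$ and the measures $g_\star\nu_k$ are defined and tight, then $g_\star\nu$ is defined and $g_\star\nu_k\to g_\star\nu$. It follows that $g_\star\mathcal L_n\subset\mathcal L_{n+1}$, and then that $g_\star\mathcal L\subset\mathcal L$.

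The set $\mathcal L$ is nonempty and tight, so $\mathcal K$ is nonempty, convex and compact. By (\ref{norm}), $g_\star$ maps a convex combination of measures to a convex combination of their images. The continuity property now shows that $g_\star$ maps $\mathcal K$ continuously into itself. The Schauder--Tychonoff theorem gives a fixed point, and Theorem~\ref{main} gives its symmetric lift.
\end{proof}

\section{Conclusion}

The invariance of the normalized measure is equivalent to conservation of mass. Periodicity and differentiability play no part in it, and incompressibility is the special case of a uniform mass. After unfolding, hidden symmetries become ordinary symmetries of an infinite measure. In this form the quotient construction covers weak solutions, shocks and exactly hidden-symmetric states.

For the Navier--Stokes system, two steps remain between Theorem~\ref{fixed} and the conjecture (\ref{lim}). One is tightness of the rescaled statistics, which requires estimates uniform in the Reynolds number. The other is uniqueness of the limit point. Both remain open.

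\end{document}
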